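\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{slashed}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Recovering the Levi-Civita Connection]{Recovering the Levi-Civita Connection from a Causal Fermion System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sl}{\mathopen{\prec}}
\newcommand{\Sr}{\mathclose{\succ}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathscr{H}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\A}{\mathscr{A}}
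\newcommand{\K}{\mathfrak{K}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\vleck}{\mathcal{V}}
\newcommand{\EM}{\mathsf{F}}
\newcommand{\Fs}{\slashed{\mathsf{F}}}
\newcommand{\hD}{\hat{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Texp}{Texp}

\begin{document}

\begin{abstract}
We define a spin connection for causal fermion systems of spin dimension two by a modification of the construction of Finster and Grotz. For systems obtained by regularizing any Hadamard state of a massive Dirac field on any globally hyperbolic space-time, its parallel transport converges along every timelike or spacelike curve to the spinorial Levi-Civita transport, coupled to the electromagnetic potential if one is present. There is no curvature correction and no smallness assumption. We obtain a rate of convergence and recover the curvature tensor from a single small triangle. For the original connection we show that convergence depends on the state, and we give a necessary and sufficient condition. An example shows that this condition can fail under the hypotheses of the convergence theorem of Finster and Grotz, so that a modification is needed.
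\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a causal fermion system, space-time is a set of operators on a Hilbert space, and all geometric objects must be extracted from these operators. The basic test for such an object is whether it gives back its classical counterpart when the system is built from Dirac wave functions on a Lorentzian manifold and the ultraviolet regularization is removed. We are concerned with this test for the spin connection.

Finster and Grotz~\cite{FG} constructed a spin connection between suitable timelike separated points. Their main result~\cite[Theorem~5.12]{FG} concerns the product of these maps over~$N$ segments of a timelike curve, in the limit where first the regularization length~$\eps$ tends to zero and then~$N$ tends to infinity. It states that, for a dense set of curves, the product tends to the spinorial Levi-Civita transport times a correction of order~$\nabla R/m^2$. The hypotheses are that space-time is Minkowskian in the past, that the state is the Cauchy development of the vacuum, and that curvature is small on the Compton scale. The inclusion of an electromagnetic field is proposed as a future project in~\cite[Section~6]{FG}. The theorem is also presented in the textbook~\cite[Section~11.3]{intro}, and we know of no later improvement. In related work, Finster and Kamran~\cite{topology} studied distinguished Clifford structures, Finster and Fischer~\cite{FF} built causal fermion systems from general Hadamard states, and Finster and Krpoun~\cite{FK} derived a connection on the tangent bundle from the causal Lagrangian. The last two papers are aimed at the Einstein equations.

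In this paper we introduce the {\em adapted spin connection}~$\hD$. Like the spliced connection of~\cite{FG}, it is formed from the kernel of the fermionic operator and a representative of each tangent space, and the two agree in the unregularized Minkowski vacuum. Our main result (Theorem~\ref{thmmain}) is that
\[ \lim_{N \to \infty}\, \lim_{\eps \searrow 0}\, \hD^\eps_{x_N, x_{N-1}} \cdots \hD^\eps_{x_1,x_0} = \Pi_\gamma \:, \]
where~$\Pi_\gamma$ is exactly the parallel transport of~$\nabla^{\rm LC} - i \mathsf{A}$ along~$\gamma$. This holds for every globally hyperbolic spin manifold, every electromagnetic potential~$\mathsf{A}$, every mass~$m>0$, every Hadamard state, and every timelike or spacelike curve. If one regularizes by mollification, the limits can be taken simultaneously as soon as~$N \eps \to 0$. In the purely gravitational case the error is then~$\O(N \eps + N^{-2} \log N)$.

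The change of the connection is necessary. The construction in~\cite{FG} reads off the direction between two points from the trace-free part of the closed chain. The smooth, state-dependent part of the Hadamard expansion contributes to this trace-free part at leading order, and it is missing from~\cite[Corollary~5.7]{FG}. We show that the original products converge, up to sign, for all generic curves if the coincidence limit of the smooth part is a multiple of the identity. Otherwise they are undefined or diverge on an open set of curves (Theorem~\ref{thmdich}). The second alternative occurs in a space-time satisfying all the hypotheses of~\cite{FG} (Theorem~\ref{thmexample}). Thus~\cite[Theorem~5.12]{FG} does not hold as stated.

The paper is organized as follows. Section~\ref{secprelim} recalls what we need from~\cite{FG}, and Section~\ref{secconstruct} defines~$\hD$. In Section~\ref{sechadamard} we introduce the systems associated with Hadamard states. Section~\ref{secmain} contains the main theorem. The original connection is analyzed in Section~\ref{secspliced}, and the example is given in Section~\ref{secexample}. Two computations are deferred to the appendices.

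\section{Causal Fermion Systems and Their Clifford Subspaces} \label{secprelim}
\subsection{Spin Spaces and Sign Operators}
A causal fermion system of spin dimension two is a triple~$(\H, \F, \rho)$. Here~$\F$ is the set of self-adjoint operators of finite rank on the Hilbert space~$\H$ with at most two positive and at most two negative eigenvalues, and~$\rho$ is a measure on~$\F$. We only consider points~$x \in \supp \rho$ of rank four. The spin space~$S_x = x(\H)$ carries the inner product~$\Sl .|. \Sr = -\la .|x\,. \ra_\H$ of signature~$(2,2)$. The star and the words symmetric and unitary refer to this inner product. With~$\pi_x$ the orthogonal projection onto~$S_x$, the kernel of the fermionic operator and the closed chain are
\[ P(x,y) = \pi_x\, y|_{S_y} = P(y,x)^* \:, \qquad A_{xy} = P(x,y)\, P(y,x) \:. \]

We call a symmetric operator~$X$ definite if~$\Sl .|X . \Sr$ is definite. Then its eigenvalues are real and non-zero, its eigenspaces are definite, and~$\sgn X$ depends smoothly on~$X$. A {\em sign operator} is a positive definite operator whose square is~$1$. The Euclidean sign operator is~$s_x = \sgn(-x|_{S_x})$.

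\subsection{Clifford Subspaces and Their Real Structure}
A {\em Clifford subspace} is a five-dimensional real space~$K$ of symmetric operators on~$S_x$ such that~$\frac12 \{u,v\} = \la u,v \ra\, 1$ for an inner product on~$K$ of signature~$(1,4)$. The Clifford subspaces containing~$s_x$ are the {\em representatives of the tangent space}. We use the following facts from~\cite[Sections~3.1 and~3.2]{FG}.
\begin{itemize}
\item[(C1)] A pseudo-orthonormal basis~$e_0, \ldots, e_4$ of~$K$ is represented, up to signs, by the Dirac matrices~$\gamma^0, \ldots, \gamma^3, i \gamma^5$. The operators~$1$, $e_j$, $i e_j e_k$ ($j<k$) form a basis of the symmetric operators. Timelike vectors of~$K$ are definite. The Clifford subspaces form a homogeneous space of the unitary group.
\item[(C2)] The unitary group acts transitively on the pairs~$(v,e)$, where~$v$ is a sign operator and~$e$ is symmetric with~$e^2=-1$ and~$\{v,e\}=0$. Each such pair lies in exactly one Clifford subspace.
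\item[(C3)] Two Clifford subspaces containing the same sign operator~$v$ are conjugate under~$e^{i \beta v}$, where~$\beta \in \R$ is unique modulo~$\pi/2$.
\item[(C4)] Let~$s,v$ be sign operators which are {\em generically separated}, meaning that~$[s,v]$ is invertible. Then there are unique Clifford subspaces~$K \ni s$, $\tilde{K} \ni v$ and a unique~$\varrho \in K \cap \tilde{K}$ such that~$\varrho$ anti-commutes with~$s$ and~$v$, $\tilde{K} = e^{i \varrho} K e^{-i \varrho}$, and~$\varrho=0$ if~$\{s,v\}$ is scalar. These are the {\em synchronized} subspaces.
\end{itemize}

\begin{Lemma} \label{lemmasync}
The objects in~{\rm (C4)} depend smoothly on~$s$ and~$v$. If~$s \neq v$ lie in a common Clifford subspace~$K_0$, then they are generically separated, $\varrho=0$ and~$K=\tilde{K}=K_0$.
\end{Lemma}
\begin{proof}
The proof of~\cite[Lemma~3.12]{FG} provides a basis in which~$K$ is spanned by the Dirac matrices, $s=\gamma^0$, $\varrho = \frac{\alpha-\beta}{4}\, i \gamma^5$ and
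\[ X := \log(vs) = (-\alpha \sigma^1) \oplus (\beta \sigma^1) \qquad \text{with } \alpha, \beta>0 \:. \]
Here the Pauli matrices act on the components~$(1,3)$ and~$(2,4)$. Setting~$|X|=(X^2)^{1/2}$ and~$\Sigma = X |X|^{-1}$, one reads off that~$\Sigma s = \gamma^3$ and~$2 i \varrho = X - \frac14 \Tr(|X|)\, \Sigma$. These expressions are smooth in~$s$ and~$v$, and by~(C2) the pair~$(s, \Sigma s)$ determines~$K$ smoothly. If~$s \neq v$ lie in~$K_0$, then~$[s,v]^2 = 4 (\la s,v \ra^2-1)>0$, and the last claim follows from~(C4) and~(C2).
\end{proof}

By~(C1), the real algebra generated by~$K$ is
\[ \A = \R \oplus K \oplus \Lambda^2 K\:, \qquad \text{and} \qquad {\rm L}(S_x) = \A \oplus i \A \:. \]
For~$X = X_1 + i X_2$ with~$X_1, X_2 \in \A$ we set
\[ \Rea X = X_1 \:, \qquad X^t = X_1^* + i X_2^* \:. \]
The map~$t$ is a complex linear anti-automorphism. It preserves determinants and commutes with the star. Its fixed space is~$\C \oplus \C K$, and~$X^t = X^*$ if and only if~$X \in \A$.

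\begin{Lemma} \label{lemmanorm}
Let~$G$ be unitary. If~$G \in \A$, then~$G K G^{-1}=K$. If~$G K G^{-1}=K$, then~$G G^t$ is a scalar of modulus one.
\end{Lemma}
\begin{proof}
The first claim holds because~$K$ consists of the trace-free symmetric elements of~$\A$. For the second, we apply~$t$ to~$G X G^{-1} \in K$ and find that the unitary operator~$G^t G$ commutes with every~$X \in K$. Hence it is scalar.
\end{proof}

\subsection{The Spin Connection of Finster and Grotz} \label{secFG}
The following definitions are from~\cite[Sections~3.3 and~3.7]{FG}. Suppose that~$A_{xy}$ has positive eigenvalues and definite eigenspaces. Let~$v_{xy}$ be the sign operator commuting with~$A_{xy}$, and suppose that it is generically separated from~$s_x$. Then~(C4) gives subspaces~$K_x^{(y)} \ni s_x$ and~$K_{xy} \ni v_{xy}$ and a unitary operator~$U_{xy} = e^{i \varrho}$. Assume the same with~$x$ and~$y$ interchanged. The spin connection is
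\beq \label{DFG}
D_{x,y} = e^{i \varphi\, v_{xy}}\, A_{xy}^{-\frac12}\, P(x,y) \qquad \text{with} \qquad \frac{\pi}{2} < |\varphi| < \frac{3 \pi}{4} \:,
\eeq
where~$\varphi$ is fixed by~$D_{x,y} K_{yx} D_{x,y}^{-1} = K_{xy}$. This condition determines~$\varphi$ modulo~$\pi/2$, and the points are called spin-connectable if~$\varphi \notin \frac{\pi}{4} \Z$. At~$\varphi \in \frac{\pi}{2} \Z$, the one-sided limits of~\eqref{DFG} differ only by a sign. Thus~$\pm D_{x,y}$ extends continuously to this case, and we use this extension in statements which hold up to sign.

The splice map is~$U_x^{(z|y)} = U_{xz}\, e^{i \beta s_x}\, U_{xy}^{-1}$, where~$e^{i \beta s_x}$ conjugates~$K_x^{(y)}$ to~$K_x^{(z)}$. Below, these two subspaces are always close to each other, and as in~\cite[Section~5.4]{FG} we take the small value of~$\beta$. For points~$x_0, \ldots, x_N$ dividing a timelike curve~$\gamma$ into arcs of equal length, we set
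\beq \label{DN}
D^N_\gamma = D_{x_N, x_{N-1}}\, U_{x_{N-1}}^{(x_N|x_{N-2})}\, D_{x_{N-1}, x_{N-2}} \cdots U_{x_1}^{(x_2|x_0)}\, D_{x_1,x_0} \:.
\eeq
Up to one factor at each end point, this is the product of spliced connections considered in~\cite[Theorem~5.12]{FG}; see the discussion following that theorem.

\section{Construction of the Adapted Spin Connection} \label{secconstruct}
The Clifford subspaces matched by~\eqref{DFG} are determined by the eigenspaces of~$A_{xy}$. For nearby points, $A_{xy}$ is almost a multiple of the identity, so these eigenspaces are very sensitive to perturbations. We keep the form of~\eqref{DFG}, but match the representatives of the tangent spaces directly.

\begin{Def} \label{defadapted}
Let~$K_x$ and~$K_y$ be Clifford subspaces at~$x$ and~$y$. The points are {\bf connectable} if, for one of the signs~$\sigma = \pm 1$, the spectrum of~$\sigma A_{xy}$ lies in the open right half plane and
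\beq \label{factor}
W_{x,y} := (\sigma A_{xy})^{-\frac12}\, P(x,y) = (i v - \sigma b)\, \hD_{x,y} \:,
\eeq
where~$v \in K_x$, $0<b<1/\sqrt{2}$, and~$\hD_{x,y} : S_y \to S_x$ is unitary with~$\hD_{x,y} K_y \hD_{x,y}^{-1} = K_x$. We call~$\hD_{x,y}$ the {\bf adapted spin connection}.
\end{Def} \noindent
Up to a phase, \eqref{factor} is a generalized polar decomposition with respect to the subgroup~${\rm Sp}(1,1) \subset {\rm SU}(2,2)$. Since~$W_{x,y} W_{x,y}^* = \sigma$, it implies that~$v^2+b^2=\sigma$. The signs~$\sigma=1$ and~$\sigma=-1$ will correspond to timelike and spacelike separation. For~$\sigma=1$, we say that~$x$ lies in the future of~$y$ if~$v$ is positive definite. Conjugation by~$\hD_{x,y}$ is an isometry~$K_y \to K_x$, the associated {\em metric connection}. These maps can be composed without splice maps.

\begin{Prp} \label{prpunique}
The factorization~\eqref{factor} is unique. Connectability is symmetric, and~$\hD_{y,x} = \hD_{x,y}^{-1}$. If~$x,y$ are spin-connectable and we choose~$K_x=K_{xy}$ and~$K_y = K_{yx}$, then~$\hD_{x,y} = D_{x,y}$.
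\end{Prp}
\begin{proof}
Let~$Z = iv - \sigma b$ and~$Z' = i v' - \sigma b'$ belong to two factorizations. Then~$Z = Z' G$ with a unitary~$G$ preserving~$K_x$. As~$Z$ and~$Z'$ are fixed by~$t$, Lemma~\ref{lemmanorm} gives~$Z^2 = \lambda Z'^2$ with~$|\lambda|=1$. Now
\[ Z^2 = (2b^2-\sigma) - 2 i \sigma b\, v \:, \]
and the scalar part has the sign~$-\sigma$. The same is true for~$Z'$. Hence~$\lambda=1$, $b=b'$ and~$v=v'$.

Next, $W_{y,x} = W_{x,y}^* = (i \tilde{v} - \sigma b) \hD_{x,y}^{-1}$ with~$\tilde{v} = -\hD_{x,y}^{-1} v \hD_{x,y} \in K_y$. This proves the symmetry. Finally, \eqref{DFG} is a factorization~\eqref{factor} with~$\sigma=1$, $b=-\cos \varphi$ and~$v = -\sin (\varphi)\, v_{xy}$.
\end{proof} \noindent
In the unregularized Minkowski vacuum, all the subspaces~$K_{xy}$ are spanned by the usual Dirac matrices~\cite[Section~4.2]{FG}. Thus the two connections coincide there.

\section{The Causal Fermion Systems of a Hadamard State} \label{sechadamard}
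\subsection{The Hadamard Expansion about the Midpoint}
Let~$(M,g)$ be a four-dimensional globally hyperbolic spin manifold of signature~$(+ - - -)$, and let~$m>0$. We identify tangent vectors with their Clifford multiplication on the spinor bundle~$SM$, so that~$\{X,Y\} = 2 g(X,Y)$. For a pseudo-orthonormal frame~$e_0, \ldots, e_3$ with dual frame~$\gamma^j$ we set~$e_4 = -e_0 e_1 e_2 e_3$. Then
\[ \K(x) = T_xM \oplus \R\, e_4 \]
is a Clifford subspace. From now on, $\A$, $\Rea$ and~$t$ refer to~$\K$.

Let~$\mathsf{A}$ be a smooth real one-form, $\EM = d \mathsf{A}$ and~$\Fs = \frac12 \EM_{jk} \gamma^j \gamma^k$. We set~$\nabla = \nabla^{\rm LC} - i \mathsf{A}$ and~$\dd = i \gamma^j \nabla_j$. The curvature~$\rr(X,Y) = [\nabla_X, \nabla_Y] - \nabla_{[X,Y]}$ satisfies
\[ \rr = \rr^{\rm LC} - i \EM\:, \qquad [\rr(X,Y), Z] = R(X,Y) Z \:. \]
We write~$\Pi_\gamma$ for the parallel transport of~$\nabla$ along a curve~$\gamma$, and~$\Pi^y_x : S_yM \to S_xM$ for the transport along the short geodesic between nearby points.

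We write nearby points as~$x = \exp_z(\xi/2)$ and~$y = \exp_z(-\xi/2)$, and we identify their spinor spaces with~$S_zM$ by parallel transport. In this {\em midpoint frame}, $\Pi^y_x=1$. We set~$\Gamma = g(\xi,\xi)$. Singular functions of~$\Gamma$ are understood as boundary values under~$\xi^0 \to \xi^0+i0$.

\begin{Def} \label{defhadamard}
A {\bf Hadamard kernel} is a distributional bi-solution~$P$ of the Dirac equation~$(\dd-m) \psi=0$ with~$P(x,y)^*=P(y,x)$, for which the form~$-\iint \Sl f(x) | P(x,y) f(y) \Sr$ on test spinors is non-negative, and which near the diagonal is of the form
\beq \label{hadamard}
4 \pi^3 P(x,y) = -\frac12\, (\dd_x+m) \Big( \frac{U}{\Gamma} + \frac{V}{4}\, \log(-\Gamma) \Big) + r(x,y) \qquad \text{with } r \in C^2 \:.
\eeq
Here~$U$ and~$V$ are the Hadamard coefficients of~$\dd^2-m^2$ (see Appendix~\ref{apphadamard}), the series for~$V$ being truncated at a sufficiently high order. We set
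\[ w(z) = \tfrac12 \big( r(z,z) + r(z,z)^* \big) \:. \]
\end{Def} \noindent
This is the standard form of the two-point function of a Hadamard state~\cite{kratzert, SV, zahn}, in the normalization of~\cite{FG}. The Hadamard form is preserved by the Cauchy evolution~\cite{SV}, so the kernels of~\cite[Section~5]{FG} are included. Only~$r$ depends on the state. In the Minkowski vacuum, $w$ is scalar.

For~$\Gamma \neq 0$ we write~$\xi = \delta u$ with~$\delta>0$ and~$u^2=\sigma=\pm 1$. We let~$\tau=1$, $-1$ or~$0$ if~$u$ is future-directed timelike, past-directed timelike or spacelike, respectively. Moreover, we set
\[ p = 4 \pi^3 \delta^3 P(x,y)\:, \quad \mu = \frac{m \delta}{2}\:, \quad L = \log \delta^2 - i \pi \tau\:, \quad X^\perp = \tfrac12 \big( X - u X u^{-1} \big) \:. \]
All error terms are uniform for~$(z,u)$ in compact sets of unit vectors. The next lemma is proved in Appendix~\ref{apphadamard}.

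\begin{Lemma} \label{lemmaexpand}
In the midpoint frame,
\beq \label{pexp}
p = iu - \sigma \mu + i \delta^2 p_2 + \delta^3 (p_3 + L k_0) + i \delta^4 (p_4 + L k_1) + \O(\delta^5 \log \delta) \:,
\eeq
where the coefficients are symmetric operators depending continuously on~$(z,u)$. They have the following properties.
\begin{itemize}
\item[(i)] $p_2 + \frac{i \sigma}{8} \{u, \Fs\} \in T_zM$. In particular, $p_2^\perp \in T_zM$.
\item[(ii)] $k_0 - \frac{m}{8} \big( m^2 - \frac{\scal}{12} \big) + \frac{im}{8} \Fs \in T_zM$, and this vector vanishes if~$\EM \equiv 0$.
\item[(iii)] If~$\EM \equiv 0$, then~$[u,p_3] = [u,w]$ and~$k_1 + \frac{im}{48} (\nabla^j \rr)(u,e_j) \in \R \oplus \K$.
\end{itemize}
\end{Lemma}

\subsection{Regularizations and Representatives of the Tangent Spaces} \label{secreg}
Let~$\iota^\eps_x : S_xM \to \H$ be linear maps depending continuously on~$x$. As in~\cite[Section~5.1]{FG}, the push-forward of the volume measure under~$F^\eps(x) = -\iota^\eps_x (\iota^\eps_x)^*$ is a causal fermion system. If~$\iota^\eps_x$ is injective, then~$(\iota^\eps_x)^*$ identifies the spin space of~$F^\eps(x)$ isometrically with~$S_xM$. With this identification,
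\[ P^\eps(x,y) = -(\iota^\eps_x)^* \iota^\eps_y \:, \qquad s^\eps_x = \sgn \big( -P^\eps(x,x) \big) \:. \]

\begin{Def} \label{defreg}
The family~$\iota^\eps$ is a {\bf regularization} of~$P$ if the following holds as~$\eps \searrow 0$.
\begin{itemize}
\item[(R1)] $P^\eps(x,y) \to P(x,y)$ for nearby points with~$\Gamma \neq 0$.
\item[(R2)] Each~$\iota^\eps_x$ is injective for small~$\eps$, and~$s^\eps_x \to s(x)$ for a continuous future-directed timelike unit vector field~$s$.
\end{itemize}
\end{Def} \noindent
These conditions correspond to~\cite[Propositions~5.4 and~5.5]{FG}. Statements on timelike curves use~(R1) only for~$\Gamma>0$. We form~$\hD^\eps$ with any representatives~$K^\eps_x \ni s^\eps_x$ which converge to~$\K(x)$. Such representatives can be computed from the operators~$F^\eps$ alone:

\begin{Lemma} \label{lemmarep}
Let~$y$ approach~$x$ along a timelike geodesic which is not tangent to~$s(x)$. Let~$K^\eps_x(y) \ni s^\eps_x$ be the subspace synchronized with the sign operator~$W^\eps_{x,y}\, s^\eps_y\, W^\eps_{y,x}$. Then
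\[ \lim_{y \to x}\, \lim_{\eps \searrow 0} K^\eps_x(y) = \K(x) \:. \]
Thus one can take~$K^\eps_x = K^\eps_x(y(\eps))$, where~$y(\eps) \to x$ sufficiently slowly.
\end{Lemma}
\begin{proof}
By~\eqref{pexp}, $W^\eps_{x,y}$ tends to~$iu$ in this limit. Hence the above sign operator tends to~$u s u = 2 g(u,s) u - s$. This vector lies in~$\K(x)$ and differs from~$s=s(x)$, so Lemma~\ref{lemmasync} applies.
\end{proof}

Every Hadamard kernel can be regularized by {\em mollification}, a method used in~\cite[Section~4]{finite}. Let~$\H$ be the Hilbert space obtained from the test spinors and the form in Definition~\ref{defhadamard}. Choose~$h \in C^\infty(TM, \R)$ with integral one on every fibre, supported so close to the zero section that~$\supp h$ is compact over compact sets and lies in normal neighborhoods. Let~$h^\eps_x$ be the density of the push-forward of~$h(X)\, d^4X$ under the map~$T_xM \ni X \mapsto \exp_x(\eps X)$. We define~$\iota^\eps_x \chi \in \H$ as the test spinor~$x' \mapsto h^\eps_x(x')\, \Pi^x_{x'} \chi$. The following lemma is proved in Appendix~\ref{appmollify}.

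\begin{Lemma} \label{lemmamollify}
Mollification is a regularization. Locally uniformly, there are representatives~$K^\eps_x = V_x \K(x) V_x^{-1}$ with unitary~$V_x = 1+\O(\eps^2)$. If~$\delta$ and~$\eps/\delta$ are small, then
\beq \label{peps}
4 \pi^3 \delta^3 P^\eps(x,y) = p + i u_1 + \delta c_1 + \O(\eps \delta) \:,
\eeq
where~$u_1 \in T_zM$ and~$c_1 \in \R$ are of the order~$\O(\eps/\delta)$.
\end{Lemma}

\section{The Correspondence to Lorentzian Spin Geometry} \label{secmain}
\subsection{The Adapted Spin Connection of Nearby Points}
The factor~$b$ in~\eqref{factor} is of the order~$\delta$, so that one power of~$\delta$ is lost in computing~$\hD$ from~$p$. The next proposition shows that~$p_2$ and the state-dependent coefficient~$p_3$ nevertheless drop out. It allows for perturbations of the form~\eqref{peps}.

\begin{Prp} \label{prpstep}
For every compact set of unit vectors~$(z,u)$ there is~$c_0>0$ with the following property. Let~$\delta, \vartheta \leq c_0$ and~$\eta \leq c_0 \delta$, and let
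\[ \tilde{p} = p + i u_1 + \delta c_1 + X \qquad \text{with} \quad u_1 \in T_zM,\;\; c_1 \in \R,\;\; \|u_1\|, |c_1| \leq \vartheta,\;\; \|X\| \leq \eta \:. \]
Then the factorization~\eqref{factor} exists for the kernel~$\tilde{p}$ and the subspaces~$\K$, and it depends continuously on~$\tilde{p}$. Moreover, $v = u + \O(\delta+\vartheta+\eta/\delta)$ and
\beq \label{Dstep}
\hD_{x,y} = 1 + \frac{\pi \tau}{4}\, \delta^2\, \Fs^\perp + \O(\mathcal{E}) \:, \qquad \mathcal{E} := \delta^3 |\log \delta| + \vartheta \delta + \frac{\eta}{\delta} \:.
\eeq
\end{Prp}
\begin{proof}
For~$q$ near~$\pm iu$, the determinant of~$q$ is close to one. We define the smooth maps
\[ \theta(q) = \tfrac14 \arg \det q \:, \qquad \Phi(q) = e^{-i \theta(q)}\, (\sigma q q^*)^{-\frac12}\, q \:. \]
Then~$\Phi \Phi^* = \sigma$ and~$\det \Phi=1$. Furthermore,
\beq \label{Phisymm}
\theta(-q^*) = -\theta(q)\:, \qquad \Phi(-q^*) = -\Phi(q)^* \:,
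\eeq
and the differential at~$iu$ is
\beq \label{dPhi}
d\Phi(Y) = \tfrac12 \big( Y + u Y^* u^{-1} \big) + d\theta(Y)\, u \:.
\eeq
If~$q$ is the sum of a real scalar and~$i$ times a vector, then~$\theta(q)=0$ and~$\Phi(q)$ is a positive multiple of~$q$. This applies to~$q_0 = iu - \sigma \mu$ and to~$\tilde{q}_0 = q_0 + i u_1 + \delta c_1$.

We first expand~$\theta(p)$ and~$\Rea \Phi(p)$. The polynomial~$q(\delta) = iu - \sigma m \delta/2 + i \delta^2 p_2 + \delta^3 p_3$ satisfies~$q(-\delta) = -q(\delta)^*$. By~\eqref{Phisymm}, the function~$\theta(q(\delta))$ is odd, and the third Taylor coefficient of~$\Phi(q(\delta))$ is symmetric. Since~$\theta(q_0)=0$, it follows that~$\theta(q(\delta)) = \O(\delta^3)$ and~$d\theta(i p_2)=0$. Thus
\[ \Phi(q(\delta)) = \Phi(q_0) + i \delta^2 p_2^\perp + \O(\delta^3) \:, \]
and~$\Rea (i p_2^\perp)=0$ by Lemma~\ref{lemmaexpand}~(i). It remains to add~$\delta^3 L k_0 + \O(\delta^4 \log \delta)$ to~$q(\delta)$. By~\eqref{dPhi}, the operator~$d\Phi(L k_0)$ equals~$-i \pi \tau k_0^\perp$ plus a symmetric operator of the order~$\O(\log \delta)$. By Lemma~\ref{lemmaexpand}~(ii), $\Rea(-i k_0^\perp) = -\frac{m}{8} \Fs^\perp$. The map~$\Rea$ preserves symmetry, and~$\sigma \tau=\tau$. We conclude that~$\theta(p) = \O(\delta^3 \log \delta)$ and
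\[ \Rea \Phi(p) = -\sigma \mu \big( 1 + S + B + \O(\delta^3 \log \delta) \big) \:, \]
where~$S = \O(\delta^2 \log \delta)$ is symmetric and~$B = \frac{\pi \tau}{4} \delta^2 \Fs^\perp$ is anti-symmetric.

We now include the perturbation. As~$p-q_0 = \O(\delta^2)$ and~$\tilde{q}_0 - q_0 = \O(\vartheta)$, a bound on the second derivatives of~$\Phi$ gives
\[ \Phi(\tilde{p}) - \Phi(\tilde{q}_0) = \Phi(p) - \Phi(q_0) + \O(\vartheta \delta^2 + \eta) \:, \]
and likewise for~$\theta$. The difference~$\Rea \Phi(\tilde{q}_0) - \Rea \Phi(q_0)$ is a real scalar of the order~$\O(\vartheta \delta)$. Hence~$\theta(\tilde{p}) = \O(\mathcal{E})$. Writing~$\Phi = \Phi(\tilde{p}) = \Phi_1 + i \Phi_2$ with~$\Phi_1, \Phi_2 \in \A$, we obtain
\beq \label{Phi1}
\Phi_1 = -\sigma \mu \big( \lambda + S + B + \O(\mathcal{E}) \big) \qquad \text{with a real scalar } \lambda = 1 + \O(\vartheta)\:.
\eeq

Next we construct the factorization. Let~$o$ stand for terms of the order~$\O(\delta+\vartheta+\eta/\delta)$. Then~$\Phi_1 = -\sigma \mu (1+o)$ and~$\Phi_2 = u+o$, so that
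\[ \Phi \Phi^t = (\Phi_1 \Phi_1^* - \Phi_2 \Phi_2^*) + i\, (\Phi_1 \Phi_2^* + \Phi_2 \Phi_1^*) = (-\sigma+o) - 2 i \sigma \mu\, (u+o) \:, \]
with both brackets in~$\A$. This operator is fixed by~$t$, and therefore equals~$c + \zeta$ with~$c \in \C$ and~$\zeta \in \C \K$. Its determinant~$(c^2-\zeta^2)^2$ is one. Since~$c^2-\zeta^2$ is close to one, it equals one, and the inverse of~$c+\zeta$ is~$c-\zeta$. On the other hand, $\Phi \Phi^t$ is unitary. Hence~$c$ is real and~$\zeta \in i \K$. In other words,
\[ \Phi \Phi^t = c - 2 i \sigma n\:, \qquad c = -\sigma+o\:, \quad n = \mu\,(u+o) \in \K\:, \quad c^2+4n^2=1 \:. \]
It follows that~$(c+\sigma)/2 = 2 n^2/(\sigma-c) = \mu^2 (1+o)$ is positive. Let~$b$ be its square root, and set~$v=n/b = u+o$ and~$Z = iv - \sigma b$. Then~$v^2 = (\sigma-c)/2$, which yields~$Z Z^* = \sigma$ and~$Z Z^t = \Phi \Phi^t$. Consequently~$G = Z^{-1} \Phi$ satisfies~$G G^* = 1 = G G^t$. Thus~$G$ is unitary and lies in~$\A$. By Lemma~\ref{lemmanorm}, we have obtained~\eqref{factor} with
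\[ \hD_{x,y} = e^{i \theta(\tilde{p})}\, G \:. \]
All these formulas are continuous in~$\tilde{p}$.

Finally, the real part of~$\Phi = ZG$ is~$\Phi_1 = -\sigma b\, G$. With~$\nu=b/\mu$, equation~\eqref{Phi1} becomes
\[ \nu\, G = \lambda + S + B + \O(\mathcal{E}) \:. \]
Multiplying by the adjoint gives~$\nu^2 = \lambda^2 + 2 \lambda S + \O(\mathcal{E})$, and hence~$\lambda+S = \nu + \O(\mathcal{E})$. Therefore~$G = 1 + B/\nu + \O(\mathcal{E}) = 1+B+\O(\mathcal{E})$.
\end{proof}

\subsection{Parallel Transport Along Curves}
For a smooth curve~$\gamma : [0,1] \to M$ we set~$x_n = \gamma(n/N)$ and
\[ \hD^{N,\eps}_\gamma = \hD^\eps_{x_N, x_{N-1}} \cdots \hD^\eps_{x_1,x_0} \:. \]

\begin{Thm} \label{thmmain}
Let~$(M,g)$ be a four-dimensional globally hyperbolic spin manifold with a smooth electromagnetic potential, and let~$P$ be a Hadamard kernel of mass~$m>0$. Let~$\gamma$ be a smooth curve with~$g(\dot{\gamma}, \dot{\gamma}) \neq 0$ everywhere. Set
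\[ a_N = \begin{cases} N^{-2} \log N & \text{if $\EM \equiv 0$ or $\gamma$ is spacelike} \\ N^{-1} & \text{otherwise} \:. \end{cases} \]
\begin{itemize}
\item[(a)] Consider any regularization and any representatives~$K^\eps_x \to \K(x)$. For every large~$N$ and all sufficiently small~$\eps$, consecutive points are connectable, and
\[ \lim_{\eps \searrow 0} \hD^{N,\eps}_\gamma = \Pi_\gamma + \O(a_N) \:. \]
\item[(b)] Consider a mollification with the representatives of Lemma~\ref{lemmamollify}. There are constants~$c, C>0$ such that for~$N \geq C$ and~$N \eps \leq c$, consecutive points are connectable, and
\[ \big\| \hD^{N,\eps}_\gamma - \Pi_\gamma \big\| \leq C\, (N \eps + a_N) \:. \]
\end{itemize}
The metric connection converges to the Levi-Civita transport on~$TM$ with the same bounds. If~$\gamma$ is timelike and future-directed, each~$x_n$ lies in the future of~$x_{n-1}$.
\end{Thm}
\begin{proof}
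For consecutive points, $\delta$ is comparable to~$1/N$ and~$(z,u)$ stays in a compact set. Write~$K^\eps_x = V_x \K(x) V_x^{-1}$ with unitary~$V_x \to 1$. Then~$V_x^{-1} \hD^\eps_{x,y} V_y$ is the adapted connection for the subspaces~$\K$ and the kernel
\[ \tilde{p} = 4 \pi^3 \delta^3\, V_x^{-1} P^\eps(x,y) V_y \:. \]
In case~(a), $\tilde{p} \to p$ for fixed~$N$. Proposition~\ref{prpstep} shows that the points are connectable for small~$\eps$, and that the limit satisfies~\eqref{Dstep} with~$\vartheta=\eta=0$. In case~(b), Lemma~\ref{lemmamollify} allows us to apply the proposition with~$\vartheta = \O(\eps/\delta)$ and~$\eta = \O(\eps \delta)$. This gives
\[ \hD^\eps_{x_n, x_{n-1}} = \Pi^{x_{n-1}}_{x_n} + \O(\eps + a_N/N) \:, \]
and in case~(a) the limit satisfies the same estimate without the term~$\eps$.

The geodesic from~$x_{n-1}$ to~$x_n$ and the corresponding arc of~$\gamma$ bound a surface of area~$\O(N^{-3})$, so the two parallel transports differ by~$\O(N^{-3})$. The transports along sub-arcs of~$\gamma$ are uniformly bounded. Multiplying the~$N$ factors thus gives both estimates. Conjugation by~$\Pi_\gamma$ is the Levi-Civita transport on~$TM$, and the time orientation follows from the estimate for~$v$.
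\end{proof}

A smooth curve which is lightlike somewhere can be treated by inserting the points~$\exp_{x_{n-1}}(C s/N)$ between~$x_{n-1}$ and~$x_n$. For a large constant~$C$, all steps are timelike with directions in a compact set, and the added triangles have area~$\O(N^{-2})$. The above proof then gives~(a) and~(b) with~$a_N = N^{-1}$.

The assumption~$m \neq 0$ cannot be removed by any rule which uses only the operators~$F^\eps$ and the subspaces~$\K$ on the curve. Indeed, for~$m=0$ a conformal change~$g \to \Omega^2 g$ is accompanied by~$\iota^\eps_x \to \Omega(x)^{-3/2} \iota^\eps_x$. Take Minkowski space and~$\Omega = e^{x^1}$. The data on the time axis do not change. But the axis becomes accelerated, and its Levi-Civita transport becomes a non-trivial boost.

\subsection{Curvature}
Curvature is defined in~\cite[Section~3.7]{FG} as the holonomy of a single triangle. The accuracy of~\eqref{Dstep} suffices to evaluate it without subdividing the sides.

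\begin{Corollary}
Let~$Y, Z \in T_xM$ be such that none of~$Y$, $Z$, $Y-Z$ is lightlike or zero. Assume that~$\EM \equiv 0$ or that all three vectors are spacelike. Then for~$y = \exp_x(\ell Y)$, $z=\exp_x(\ell Z)$ and~$\ell \searrow 0$,
\[ \lim_{\eps \searrow 0} \hD^\eps_{x,y}\, \hD^\eps_{y,z}\, \hD^\eps_{z,x} = 1 + \frac{\ell^2}{2}\, \rr(Y,Z) + \O(\ell^3 \log \ell) \:. \]
\end{Corollary}
\begin{proof}
By~\eqref{Dstep}, the left side is~$\Pi^y_x \Pi^z_y \Pi^x_z + \O(\ell^3 \log \ell)$. In the radial frame about~$x$, the outer factors equal one, and~\eqref{omega} gives~$\Pi^z_y = 1 + \frac{\ell^2}{2} \rr(Y,Z) + \O(\ell^3)$.
\end{proof}

\section{The Spliced Spin Connection and Its Dependence on the State} \label{secspliced}
We return to the products~\eqref{DN}, which we denote by~$D^{N,\eps}_\gamma$ for a regularized Hadamard kernel. In this section~$\mathsf{A}=0$, and~$u$ and~$\gamma$ are future-directed timelike, with~$\gamma$ parametrized by arc length. Following~\cite[Definition~4.6]{FG}, a curve is {\em admissible} if for every large~$N$ consecutive points are spin-connectable for all small~$\eps$.

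\subsection{The Closed Chain}
We set
\beq \label{Ydef}
\kappa = \frac{\pi m}{4} \Big( m^2 - \frac{\scal}{12} \Big) \:, \qquad Y(z,u) = \kappa\, u - i\, [u,w] \:.
\eeq

\begin{Lemma} \label{lemmachain}
There are a real scalar~$c = 1+\O(\delta^2)$ and a symmetric operator~$C = \O(\log \delta)$ commuting with~$u$ such that
\[ p p^* = c - \delta^3\, Y + \delta^4 \big( C + i \pi\, [u,k_1] - m\, w^\perp \big) + \O(\delta^5 \log \delta) \:. \]
\end{Lemma}
\begin{proof}
By Lemma~\ref{lemmaexpand}, $p_2$ is a vector, $2 \pi k_0 = \kappa$ and~$p_3^\perp = w^\perp$. Up to the error term, $p = i S + T$ with the symmetric operators
\begin{align*}
S &= u + \delta^2 p_2 - \pi \delta^3 k_0 + \delta^4 (p_4 + k_1 \log \delta^2) \\
T &= -\mu + \delta^3 (p_3 + k_0 \log \delta^2) + \pi \delta^4 k_1 \:.
\end{align*}
We expand~$pp^* = S^2+T^2 + i[S,T]$. The square of~$u+\delta^2 p_2$ is scalar, and anti-commutators with~$u$ commute with~$u$. This gives the result.
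\end{proof}

\subsection{Convergence}
\begin{Thm} \label{thmspliced}
Assume that~$\kappa \neq 0$, $\dot{\gamma} \neq s$ and~$[\dot{\gamma}, w]=0$ everywhere along~$\gamma$. Let~$\Pi_t$ be the transport from~$\gamma(0)$ to~$\gamma(t)$. Then, with a suitable choice of signs,
\beq \label{Texp}
\lim_{\eps \searrow 0} \big( \pm D^{N,\eps}_\gamma \big) = \Pi_\gamma\, \Texp \bigg( \int_\gamma \Pi_t^{-1}\, \frac{\big[ (\nabla^j R)(\dot{\gamma}, e_j) \dot{\gamma} \big]\, \dot{\gamma}}{12 m^2 - \scal}\; \Pi_t\, dt \bigg) + \O \Big( \frac{\log N}{N} \Big) \:.
\eeq
\end{Thm} \noindent
This is the formula of~\cite[Theorem~5.12]{FG}, except that the integrand is half as large. In the appendix of~\cite{FG}, the factor~$1/24$ in the coefficient~$\tilde{v}_{kl}$ becomes~$1/12$ when it is inserted into~$Z_{xy}$. We make no claim about the signs, which drop out of the metric connection.

\begin{proof}
We compute without regularization. For fixed large~$N$, every step below is continuous in the kernel and the Euclidean sign operators, so the result is the limit~$\eps \searrow 0$.

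Let~$x=x_n$ and~$y=x_{n-1}$. The pair~$(z,u)$ is a smooth and even function of the step size. It therefore differs by~$\O(\delta^2)$ from~$(\gamma, \dot{\gamma})$ at the midpoint of the arc. Thus~$[u,w] = \O(\delta^2)$, and Lemma~\ref{lemmachain} gives
\[ \frac{c - pp^*}{\kappa \delta^3} = u - \frac{\delta}{\kappa}\, C + \delta \zeta + \O(\delta^2 \log \delta) \qquad \text{with} \qquad \zeta = -\frac{i \pi}{\kappa}\, [u,k_1] \:. \]
This operator is positive definite. Hence~$A_{xy}$ has positive eigenvalues and definite eigenspaces, and~$v_{xy}$ is the sign of this operator. We have~$\sgn(u - \delta C/\kappa)=u$, and the differential of~$\sgn$ at~$u$ is~$X \mapsto X^\perp$. Therefore
\[ v_{xy} = u + \delta \zeta + \O(\delta^2 \log \delta) \:. \]
By Lemma~\ref{lemmaexpand}~(iii),
\[ \zeta u \in \zeta_1 u + i \K \:, \qquad \zeta_1 := \frac{\pi m}{48 \kappa} \big[ (\nabla^j \rr)(u,e_j), u \big] = \frac{(\nabla^j R)(u,e_j)\, u}{12m^2 - \scal} \:. \]
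Moreover, $W_{x,y} = iu\,(1+i \mu u) + \O(\delta^2)$ and~$v_{yx} = W_{x,y}^{-1} v_{xy} W_{x,y} = u + \O(\delta)$.

The distinct sign operators~$u$ and~$s$ both lie in~$\K$. By Lemma~\ref{lemmasync}, the synchronized subspaces are within~$\O(\delta)$ of~$\K$, and~$\varrho = \O(\delta)$ lies in~$\K$ up to~$\O(\delta^2)$. Write~$K_x^{(y)} = e^{i \beta s} \K e^{-i \beta s}$ with~$\beta = \O(\delta)$. Then~$E_{xy} := U_{xy} e^{i \beta s}$ conjugates~$\K$ to~$K_{xy}$, and~$E_{xy}-1 = \O(\delta)$ lies in~$i \K$ up to~$\O(\delta^2)$. The splice maps are~$U_x^{(x'|y)} = E_{xx'} E_{xy}^{-1}$. Hence, up to two factors~$1+\O(\delta)$, the operator~$D^N_\gamma$ is the product of the operators
\[ G = E_{xy}^{-1}\, D_{x,y}\, E_{yx} \:, \]
each of which preserves~$\K$.

Since~$iu$ preserves~$\K$, the phase in~\eqref{DFG} is~$\varphi = \pm \pi/2 + \O(\delta)$. Collecting the first order terms, we obtain
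\[ \pm G = 1 + \delta\, \zeta_1 u + i X + \O(\delta^2 \log \delta) \qquad \text{with } X \in \K,\;\; X = \O(\delta) \:. \]
The vector~$\zeta_1$ is orthogonal to~$u$, so that~$(\zeta_1 u)^t = -\zeta_1 u$ and~$G G^t = 1 + 2 i X + \O(\delta^2 \log \delta)$. This operator is scalar by Lemma~\ref{lemmanorm}, and thus~$X = \O(\delta^2 \log \delta)$. The product of the factors~$1 + \delta \zeta_1 u + \O(\delta^2 \log \delta)$, joined by parallel transports, is the Euler approximation to the time-ordered exponential in~\eqref{Texp}.
\end{proof}

\subsection{Divergence}
\begin{Prp} \label{prpdiv}
Fix~$(z,u)$, and let~$Y=Y(z,u)$.
\begin{itemize}
\item[(a)] If~$Y$ has a non-real eigenvalue, then no curve whose tangent comes sufficiently close to~$(z,u)$ is admissible.
\item[(b)] Suppose that~$Y$, $u$ and~$s(z)$ lie in a common Clifford subspace, that~$Y$ is timelike and not parallel to~$u$, and that~$s(z)$ is parallel to neither~$Y$ nor~$uYu$. Then there is~$\alpha>0$ such that every curve whose tangent stays sufficiently close to~$(z,u)$ satisfies
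\beq \label{growth}
\liminf_{\eps \searrow 0} \big\| D^{N,\eps}_\gamma \big\| \geq e^{\alpha N} \qquad \text{for all large } N\:.
\eeq
\end{itemize}
\end{Prp}
\begin{proof}
Consider consecutive points near~$z$ with direction near~$u$, where~$N$ is large and~$\eps$ is small depending on~$N$. By Lemma~\ref{lemmachain} and~(R1), a real affine function of~$A^\eps_{xy}$ is then as close to~$Y$ as we like. Non-real eigenvalues persist under small perturbations, and this proves~(a).

In case~(b), let~$K$ be the common Clifford subspace and~$v$ the sign operator parallel to~$Y$. In a local spin frame, the operators~$v_{xy}$, $W_{x,y}$ and~$v_{yx}$ are close to~$v$, $iu$ and~$uvu$, and both Euclidean sign operators are close to~$s(z)$. By Lemma~\ref{lemmasync}, all synchronized subspaces are close to~$K$, and the splice maps are close to one. Since~$iu$ preserves~$K$, the phase~$\varphi$ is close to~$\pm \pi/2$. Thus, up to sign, $D^{N,\eps}_\gamma$ is a product of~$N$ operators, each arbitrarily close to~$vu$.

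We have~$vu + (vu)^{-1} = 2 \la v,u \ra > 2$ and~$\det(vu)=1$. Hence~$vu$ is diagonalizable with eigenvalues~$e^{\pm 3 \alpha}$ for some~$\alpha>0$. Decompose spinors accordingly as~$\chi = \chi_+ + \chi_-$. Every operator sufficiently close to~$vu$ preserves the cone~$\|\chi_-\| \leq \|\chi_+\|$, and on this cone it increases~$\|\chi_+\|$ at least by the factor~$e^{2 \alpha}$. This gives~\eqref{growth}.
\end{proof}

The hypotheses of the next theorem hold in the setting of~\cite[Section~5]{FG} if the curvature is small everywhere.

\begin{Thm} \label{thmdich}
Assume that~$M$ is connected, that~$\kappa$ has no zeros, and that~$w$ is scalar at one point at least. If~$w$ is scalar everywhere, then~\eqref{Texp} holds for every timelike curve which is nowhere tangent to~$s$. Otherwise there is a non-empty $C^1$-open set of timelike curves, each of which is not admissible or satisfies~\eqref{growth}.
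\end{Thm}
\begin{proof}
The first statement follows from Theorem~\ref{thmspliced}. For the second we write
\[ w = w_0 + w_4\, e_4 + j + i a e_4 + i B \qquad \text{with} \quad w_0, w_4 \in \R,\;\; j,a \in T_zM,\;\; B \in \Lambda^2 T_zM \:. \]
The commutators of the summands with~$u$ are orthogonal with respect to the trace. This gives
\[ \tfrac14 \Tr (Y^2) = \kappa^2 - 4 w_4^2 - 4 \big( g(u,j)^2 - g(j,j) \big) - 4\, g(u,a)^2 + g\big( [u,B], [u,B] \big) \:. \]
Each of the last three terms is non-positive, because the vector~$[u,B]$ is orthogonal to~$u$.

Suppose that they are bounded as functions of the unit vector~$u$. Letting~$u$ approach a null direction~$n$, we find that~$g(n,j)=g(n,a)=0$ and that~$[n,B]$ is null. Thus~$j=a=0$. Being null and orthogonal to~$n$, the vector~$[n,B]$ is a multiple of~$n$. By skew-symmetry, the multipliers of any two distinct null directions add up to zero. Hence they all vanish, and~$B=0$.

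Consequently, if~$j$, $a$ or~$B$ is non-zero at some point, then~$\Tr(Y^2)<0$ for a suitable~$u$, and Proposition~\ref{prpdiv}~(a) applies. In the remaining case, $w = w_0 + w_4 e_4$ everywhere, and~$w_4$ vanishes somewhere but not identically. By continuity, there is a point with~$0 < 2 |w_4| < |\kappa|$. There we choose~$u=s$. Then~$Y = \kappa s - 2 w_4\, i s e_4$ is a timelike vector of the Clifford subspace~$e^{i \pi s/4} \K e^{-i \pi s/4}$, and Proposition~\ref{prpdiv}~(b) applies.
\end{proof}

\section{Example: A Space-Time with Two Shear Pulses} \label{secexample}
We show that the second alternative of Theorem~\ref{thmdich} occurs for the Cauchy development of the vacuum. The idea is that two shear pulses with different axes create particles with a net spin. The polarization of created fermions by a rotating shear is also discussed in~\cite{shear}. What we need is a proof that the integral over all momenta does not vanish.

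Let~$f \in C^\infty_0((0,1), \R)$ be non-zero, $T>1$ and~$|\lambda| \leq 1$. Define symmetric trace-free matrices by~$B_1 \vec{k} = (k_1, -k_2, 0)$ and~$B_2 \vec{k} = (k_2, k_1, 0)$. On~$\R^4$ we consider the metric
\beq \label{metric}
g = dt^2 - \big| E(t)^{-1} d\vec{x} \big|^2\:, \qquad E(t) = \exp \big( \lambda f(t) B_1 + \lambda f(t-T) B_2 \big) \:.
\eeq
It is globally hyperbolic, and it is the Minkowski metric for~$t<0$ and for~$t>T+1$. Its curvature and each derivative thereof is of the order~$\O(\lambda)$.

\begin{Thm} \label{thmexample}
There is~$T>1$ such that for all small~$\lambda \neq 0$, the causal fermion systems constructed in~\cite[Section~5.1]{FG} from~\eqref{metric} have the following properties. The flat region~$t>T+1$ contains a non-empty $C^1$-open set of timelike curves none of which is admissible. It also contains a non-empty $C^1$-open set of timelike curves satisfying~\eqref{growth}.
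\end{Thm}
\begin{proof}
We use the frame~$e_0 = \partial_t$, $e_a = E_{ab}\, \partial_b$. Its vectors are divergence-free because~$\det E=1$. The totally anti-symmetric part of its connection coefficients vanishes because~$\dot{E} E^{-1}$ is symmetric. Hence for~$\psi = e^{i \vec{k} \vec{x}} \chi(t)$, the Dirac equation reads
\[ i \dot{\chi} = H(t) \chi\:, \qquad H(t) = \sum_{a=1}^3 (E(t) \vec{k})_a\, \alpha_a + m\, \alpha_4\:, \]
where~$\alpha_a = \gamma^0 \gamma^a$ and~$\alpha_4 = \gamma^0$ are anti-commuting Hermitian involutions. Outside the pulses, $H = H_0 = \omega n$ with~$\omega = (|\vec{k}|^2+m^2)^{1/2}$ and~$n^2=1$. Let~$Q_\pm = (1 \pm n)/2$. The evolution operator which equals~$e^{-itH_0}$ for~$t<0$ has the form~$e^{-itH_0} S_k$ for~$t>T+1$. We set~$\Delta_k = S_k Q_- S_k^\dagger - Q_-$.

The regularized kernel of~\cite{FG} is the integral over the evolved modes of negative energy with the weight~$e^{-\eps \omega}$. For~$x^0, y^0>T+1$ it is therefore given by
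\beq \label{Plate}
P^\eps(x,y) = P^\eps_{\rm vac}(x,y) - \int \frac{d^3k}{(2 \pi)^4}\, e^{-\eps \omega}\, e^{i \vec{k} (\vec{x}-\vec{y})}\, e^{-i x^0 H_0} \Delta_k\, e^{i y^0 H_0}\, \gamma^0 \:.
\eeq

We first show that for every~$l$,
\beq \label{decay}
\| \Delta_k \| \leq C_l\, |\lambda|\, \omega^{-l} \:.
\eeq
For bounded~$\omega$ this is clear. For large~$\omega$ we use the standard adiabatic iteration (cf.~\cite{nenciu}). Let~$Q_0(t)$ be the negative spectral projection of~$H(t)$, and~$Q_{l+1}$ that of~$H - i [\dot{Q}_l, Q_l]$. The matrix~$H/\omega$ has a uniform spectral gap, and its time derivatives are~$\O(\lambda)$. By induction, $Q_{l+1}-Q_l$ and its time derivatives are~$\O(\lambda \omega^{-l-1})$. Every family of projections satisfies~$[[\dot{Q},Q],Q] = \dot{Q}$, and therefore
\[ [H, Q_{l+1}] = i \big[ [\dot{Q}_l, Q_l], Q_{l+1} \big] = i \dot{Q}_{l+1} + \O(\lambda \omega^{-l-1}) \:. \]
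Since~$Q_{l+1}=Q_-$ outside the pulses, integration in time gives~\eqref{decay}.

Thus the integral in~\eqref{Plate} converges uniformly to a smooth function as~$\eps \searrow 0$. The vacuum kernel satisfies~(R1), and~$-\eps^3 P^\eps_{\rm vac}(x,x)$ tends to a positive multiple of~$\gamma^0$ (see~\cite[Section~4.1]{FG}). In the region~$t>T+1$ we therefore have a regularized Hadamard kernel with~$s=\partial_t$ and, up to a scalar,
\[ w(t) = -\frac{1}{4 \pi}\, J(t)\, \gamma^0\:, \qquad J(t) := \int e^{-itH_0} \Delta_k\, e^{itH_0}\, d^3k \:. \]
The matrices~$i \alpha_a$ and~$\alpha_a \alpha_b$ with~$a \neq b$ in~$\{1, \ldots, 4\}$ span a real Lie algebra containing~$iH(t)$ and~$in$. Hence this algebra contains~$i \Delta_k = \frac{i}{2} (n - S_k n S_k^\dagger)$ and~$i J(t)$. Conjugation by~$\alpha_4$ has the effect~$\vec{k} \to -\vec{k}$, so~$J(t)$ commutes with~$\alpha_4$. It follows that~$J(t)$ is a real combination of~$\alpha_4$ and the~$i \alpha_a \alpha_b$ with~$a<b \leq 3$. This means that
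\beq \label{waxial}
w(t) = w_0(t) + i\, a(t)\, e_4 \qquad \text{with a spatial vector } a(t) \:.
\eeq

We next show that~$a(t) \neq 0$ for large~$t$. As~$Q_- + \Delta_k$ is a projection,
\[ Q_+ \Delta_k Q_+ + Q_- \Delta_k Q_- = n\, \Delta_k^2 \:. \]
The other two blocks of~$\Delta_k$ enter~$J(t)$ with factors~$e^{\pm 2 i \omega t}$. By the Riemann-Lebesgue lemma,
\[ I(\lambda) := \lim_{t \to \infty} \Tr \big( i \alpha_1 \alpha_2 J(t) \big) = \int \Tr \big( i \alpha_1 \alpha_2\, n \Delta_k^2 \big)\, d^3k \:. \]
We regard the span of~$\alpha_1, \ldots, \alpha_4$ as Euclidean~$\R^4$. Let~$b_l$ be the component of the vector~$\sum_a (B_l \vec{k})_a \alpha_a$ orthogonal to~$n$, and let~$\hat{f}(\nu) = \int f(t) e^{i \nu t} dt$. For fixed~$\vec{k}$, first order perturbation theory gives
\[ \Delta_k = \lambda\, (Z + Z^\dagger) + \O(\lambda^2)\:, \qquad Z = -i \hat{f}(2 \omega)\, Q_+ \big( b_1 + e^{2 i \omega T} b_2 \big) \:. \]
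Since the~$b_l$ anti-commute with~$n$, we have, up to a multiple of~$n$,
\[ n\, (Z+Z^\dagger)^2 = Z Z^\dagger - Z^\dagger Z = -i\, |\hat{f}(2 \omega)|^2\, \sin(2 \omega T)\, [b_1, b_2] \:. \]
Set~$k_\perp^2 = k_1^2+k_2^2$. The first two components of~$B_1 \vec{k}$ and~$B_2 \vec{k}$ have determinant~$k_\perp^2$, and projecting along~$n$ multiplies this determinant by~$1-k_\perp^2/\omega^2$. By~\eqref{decay} and dominated convergence,
\beq \label{sine}
\lim_{\lambda \to 0} \frac{I(\lambda)}{\lambda^2} = -8 \int |\hat{f}(2 \omega)|^2\, \sin(2 \omega T)\, k_\perp^2 \Big( 1 - \frac{k_\perp^2}{\omega^2} \Big) d^3k \:.
\eeq
As a function of~$T \in \R$, the right side is the sine transform of a non-zero integrable function of~$\omega$ which vanishes for~$\omega<m$. If it vanished for all~$T>1$, it would have compact support, being odd. Its Fourier transform would then be entire and vanish on an interval, a contradiction. We fix~$T>1$ for which~\eqref{sine} is non-zero. Then~$I(\lambda) \neq 0$ for small~$\lambda \neq 0$, and thus~$a(t) \neq 0$ for large~$t$.

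Finally, \eqref{Ydef} and~\eqref{waxial} give
\[ Y = \kappa\, u + 2\, g(u,a)\, e_4 \in \K\:, \qquad Y^2 = \kappa^2 - 4\, g(u,a)^2\:, \qquad \kappa = \frac{\pi m^3}{4} \:. \]
On the future-directed timelike unit vectors, $g(u,a)$ takes every real value. We apply Proposition~\ref{prpdiv}~(a) if~$2 |g(u,a)|>\kappa$, and Proposition~\ref{prpdiv}~(b) if~$0<2|g(u,a)|<\kappa$.
\end{proof} \noindent
In the same systems and along the same curves, the products of~$\hD^\eps$ converge to the trivial transport by Theorem~\ref{thmmain}.

\section{Outlook}
Our estimates require steps which are long compared with the regularization length. We do not know whether the condition~$N \eps \to 0$ can be relaxed. Lemma~\ref{lemmarep} also uses a separation of scales. For a general causal fermion system one would like a canonical choice of the representatives, for which the constructions in~\cite[Section~6]{topology} may be a starting point. For massless fields, the Levi-Civita connection can only be recovered with the help of points off the curve. It would also be interesting to compare the metric connection induced by~$\hD$ with the connection which~\cite{FK} obtains from the causal Lagrangian.

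\appendix
\section{The Coefficients of the Midpoint Expansion} \label{apphadamard}
\begin{proof}[Proof of Lemma~\ref{lemmaexpand}]
The Lichnerowicz formula reads~$\dd^2 = -\nabla^j \nabla_j + \frac{\scal}{4} + i \Fs$. The Hadamard coefficients are~$U = \vleck\, \Pi^y_x$, where~$\vleck = 1 + \frac{1}{12} \Ric(\xi,\xi) + \O(\xi^3)$ is the square root of the van Vleck-Morette determinant, and~$V = \sum_l V_{(l)} \Gamma^l$. The~$V_{(l)}$ are the smooth solutions of the usual transport equations, the first of which is
\beq \label{transport}
\nabla_\xi V_{(0)} + \big( \tfrac14 \nabla^j \nabla_j \Gamma - 1 \big) V_{(0)} = (\dd^2-m^2)\, U \:.
\eeq
Here~$\nabla^j \nabla_j \Gamma = 8 + \O(\xi^2)$, and all derivatives act on~$x$. Since~$\grad_x \Gamma = 2 \xi$, equation~\eqref{hadamard} becomes
\beq \label{Pfull}
4 \pi^3 P = \frac{i \vleck\, \xi}{\Gamma^2} - \frac{1}{2 \Gamma} \Big( (\dd+m) U + \frac{i}{2}\, \xi V \Big) - \frac{\log(-\Gamma)}{8}\, (\dd+m) V + r \:.
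\eeq
We multiply by~$\delta^3$ and expand in~$\xi = \delta u$ for fixed~$z$. This gives~\eqref{pexp}. The coefficients of~$\delta^l$ and~$\delta^l L$ are polynomials in~$u$ of parity~$(-1)^{l+1}$. Replacing~$u$ by~$-u$ interchanges~$x$ and~$y$, and so turns~$p$ into~$p^*$ and~$L$ into~$\overline{L}$. Comparing coefficients, we see that they are symmetric for odd~$l$ and anti-symmetric for even~$l$. Thus~$p_2, p_3, p_4, k_0, k_1$ are symmetric.

To find their structure, we use normal coordinates and the radial frame about~$y$. Passing to the midpoint frame is a parallel transport, which respects the Clifford structure. We have~$\Pi^y_x=1$ and~$\nabla_j = \partial_j + \omega_j$ with
\beq \label{omega}
\omega_j = \int_0^1 t\, \rr_{t \xi}(\xi, \partial_j)\, dt = \tfrac12\, \rr(\xi,e_j) + \tfrac13\, (\nabla_\xi \rr)(\xi,e_j) + \O(\xi^3) \:.
\eeq
By the first Bianchi identity, $\gamma^j \rr^{\rm LC}(X,e_j)$ and its covariant derivatives are real vectors. Therefore
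\beq \label{DU}
\dd U \in i\, TM + \tfrac12\, \EM(\xi, e_j) \gamma^j + \O(\xi^2)\:, \qquad \dd U \in i\, TM + \O(\xi^3) \;\text{ if } \EM \equiv 0 \:.
\eeq
Next, \eqref{omega} gives~$\nabla^j \nabla_j \Pi^y_x = \frac13 (\nabla^j \rr)(\xi,e_j) + \O(\xi^2)$. Inserting this into~\eqref{transport}, we obtain
\beq \label{Vexp}
V = \frac{\scal}{12} - m^2 + i \Fs + \ell(\xi) + \frac{i}{2}\, \nabla_\xi \Fs - \frac16\, (\nabla^j \rr)(\xi,e_j) + \O(\xi^2)
\eeq
with a real linear form~$\ell$.

We substitute~\eqref{DU} and~\eqref{Vexp} into~\eqref{Pfull}. Modulo~$i\, T_zM$, the term of second order is
\[ i p_2 = -\frac{\sigma}{4} \big( \EM(u,e_j) \gamma^j - u \Fs \big) = \frac{\sigma}{8}\, \{u, \Fs\} \:, \]
proving~(i). Next, $k_0 = -\frac18 (\dd+m)V$ at~$x=y$. By~\eqref{Vexp}, the Bianchi identity and~$d\EM=0$, the operator~$\dd V$ at~$x=y$ is a complex vector. Since~$k_0$ is symmetric, this vector is real.

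Now let~$\EM \equiv 0$. In the radial frame, the transport equations have coefficients in~$\A$. Hence~$V \in \A$ and~$\dd V \in i \A$. The above real vector must then vanish, which completes~(ii). By~\eqref{Pfull}, \eqref{DU} and~\eqref{Vexp}, the operator~$p_3 - r(z,z)$ is the sum of a real scalar, an element of~$i\, T_zM$ and a real multiple of~$i u\, (\nabla^j \rr)(u,e_j)$. The symmetric part of the last operator is an anti-commutator with~$u$. Hence~$p_3-w$ commutes with~$u$. Finally, $i k_1$ is the linear term of~$-\frac18 (\dd+m)V$, so that
\[ k_1 + \frac{im}{48}\, (\nabla^j \rr)(u,e_j) \in \A + i \R \:. \]
The left side is symmetric and thus lies in~$\R \oplus \K$. This proves~(iii).
\end{proof}

\section{Estimates for the Mollified Kernel} \label{appmollify}
\begin{proof}[Proof of Lemma~\ref{lemmamollify}]
By construction,
\beq \label{Pmoll}
P^\eps(x,y) = \iint h^\eps_x(x')\, h^\eps_y(y')\; \Pi^{x'}_x\, P(x',y')\, \Pi^y_{y'} \:,
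\eeq
where the real weights~$h^\eps$ have integral one and locally bounded $L^1$-norm.

Suppose first that~$\eps/\delta$ is small. The midpoint data of~$(x',y')$ satisfy
\[ z' = z + \O(\eps)\:, \qquad u' = u + \O(\eps/\delta)\:, \qquad \delta'/\delta = 1 + \O(\eps/\delta) \:. \]
We work in the radial frame about~$z$. There the parallel transport between two points at distance~$\O(\delta)$ from~$z$ has derivatives of the order~$\O(\delta)$ in both points. It equals one if both points lie on the geodesic through~$x$ and~$y$. Hence the transports~$\Pi^{x'}_x$, $\Pi^{z'}_{x'}$, $\Pi^{y'}_{z'}$ and~$\Pi^y_{y'}$ all equal~$1+\O(\eps \delta)$, and
\[ 4 \pi^3 \delta^3\, \Pi^{x'}_x P(x',y') \Pi^y_{y'} = (\delta/\delta')^3\, p(z',u',\delta') + \O(\eps \delta) \:. \]
By~\eqref{Pfull}, $p = iu - \sigma \mu + \delta^2 f_1 + \delta^3 \log (\delta) f_2$ with $C^1$-functions~$f_1, f_2$ of~$(z,u,\delta)$. On the right side above, the first two summands change by a term~$i u_1 + \delta c_1$ of the required form. The other two change by~$\O(\eps \delta)$. Integration gives~\eqref{peps}. Property~(R1) follows from~\eqref{Pmoll} and the continuity of~$P$ off the light cone.

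Now let~$x=y$. We use the radial frame about~$x$ and the variables~$z' = \exp_x(\eps Z)$ and~$\xi' = \eps \Xi$. In these variables the weight in~\eqref{Pmoll} is a test function which depends smoothly on~$\eps \geq 0$. At~$\eps=0$ it equals~$h(Z+\Xi/2)\, h(Z-\Xi/2)$. All parallel transports equal~$1+\O(\eps^2)$ in every $C^k$-norm. The distributions~$\Gamma^{-2}$ and~$\Gamma^{-1}$ are homogeneous. Hence, after multiplication by~$\eps^3$, every term of~\eqref{Pfull} other than~$i \xi/\Gamma^2 - m/(2 \Gamma)$ contributes~$\O(\eps^2)$. Thus
\[ -\eps^3 P^\eps(x,x) = n^\eps + \eps\, c^\eps + \O(\eps^2) \]
with a vector~$n^\eps$ and a bounded scalar~$c^\eps$. Taking symmetric parts, we may assume that both are real. As~$\eps \searrow 0$, the Fourier representation of the massless vacuum kernel gives
\[ n^\eps \to n = -\int \frac{d^4k}{(2 \pi)^4}\; k\; \delta(k^2)\, \Theta(-k^0)\, |\hat{h}(k)|^2 \:. \]
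Since~$\hat{h}(0)=1$, this vector is timelike and future-directed, and it depends smoothly on~$x$. Therefore~$\iota^\eps_x$ is injective for small~$\eps$, and~$s^\eps_x = \hat{n}^\eps + \O(\eps^2)$, where~$\hat{n}^\eps$ is the normalization of~$n^\eps$. This proves~(R2). The operator~$V_x = (s^\eps_x\, \hat{n}^\eps)^{1/2} = 1+\O(\eps^2)$ is unitary and conjugates~$\hat{n}^\eps \in \K(x)$ to~$s^\eps_x$. Hence~$V_x \K(x) V_x^{-1}$ is a representative of the tangent space.
\end{proof}

\end{document}
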